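\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\numberwithin{equation}{section}

\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Generalized Dehn twists, knot surgery and~Seifert~surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Sigma$ be a compact oriented surface with boundary, and let $\pi$ be its fundamental group.
Consider a knot $L$ in $\Sigma\times[-1,+1]$ whose projection $\gamma$ lies in the $k$th term $\Gamma_k\pi$ of the lower central series, where $k\geq 2$.
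Kuno and Massuyeau proved that $(\pm1)$-surgery along $L$ acts on $\pi/\Gamma_{2k+1}\pi$ as the generalized Dehn twist along $\gamma$ or its inverse.
We give a short and elementary proof of their theorem, by showing that both actions obey the classical rule for the Dehn twist along a simple curve.
The argument applies directly to the given knot, and its main step is to compute the meridian of $L$ after surgery from a Seifert surface.
\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction and statement of the results}

\subsection{Generalized Dehn twists and homology cylinders}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. Set $\pi:=\pi_1(\Sigma,\star)$, where $\star\in\partial\Sigma$, and write $\pi=\Gamma_1\pi\supset\Gamma_2\pi\supset\cdots$ for its lower central series.
The Dehn twist along a simple closed curve has two substitutes for a closed curve $\gamma\subset\Sigma$ with self-intersections.

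The first one is algebraic. Let $I$ be the augmentation ideal of $A:=\Q[\pi]$, let $\hat A$ be the $I$-adic completion of $A$, and let $\hat I^j$ be the closure of $I^j$ in $\hat A$. The group-like elements of $\hat A$ form the \emph{Malcev completion} $\hpi$, which is filtered by $\hpi_j:=\hpi\cap(1+\hat I^j)$.
The free homotopy class of $\gamma$ determines a derivation $D_\gamma$ of $\hat A$, recalled in Section~\ref{subsec:twist}. Its exponential
$$
t_\gamma:=\exp(D_\gamma)
$$
preserves $\hpi$ and its filtration, and is called the \emph{generalized Dehn twist} along~$\gamma$ \cite{KK14,MT13}.

The second one is $3$-dimensional. A \emph{knot resolution} of $\gamma$ is a knot $L$ in the interior of $U:=\Sigma\times[-1,+1]$ that projects onto $\gamma$. If $\gamma$ is null-homologous, surgery along $L$ with framing $\pm1$ produces a homology cylinder $U_L$. By Stallings' theorem \cite{Sta}, the inclusions $c_+,c_-\colon\Sigma\to U_L$ of the top and bottom surfaces induce isomorphisms $\pi/\Gamma_j\pi\to\pi_1(U_L)/\Gamma_j\pi_1(U_L)$ for all $j$. Following \cite{GL}, one sets
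$$
\rho_j(U_L):=(c_-)^{-1}\circ c_+\ \in\Aut(\pi/\Gamma_{j+1}\pi).
$$

\subsection{Main result of the paper}

One says that $\gamma$ is \emph{of nilpotency class $\geq k$} if its conjugacy class is contained in $\Gamma_k\pi$. Our purpose is to give a short proof of the main theorem of \cite{KM}.

\medskip
\noindent
\textbf{Theorem A} (Kuno--Massuyeau)\textbf{.}
{\it Let $\gamma\subset\Sigma$ be a closed curve of nilpotency class $\geq k$, where $k\geq2$. Every knot resolution $L$ of $\gamma$, with framing $\varepsilon\in\{-1,+1\}$, gives a commutative square
$$
\xymatrix{
\pi/\Gamma_{2k+1}\pi \ar[d]_-{\rho_{2k}(U_L)} \ar[r] & \hpi/\hpi_{2k+1} \ar[d]^-{(t_\gamma)^\varepsilon}\\
\pi/\Gamma_{2k+1}\pi \ar[r] & \hpi/\hpi_{2k+1}.
}
$$}

We shall prove that both automorphisms are computed as if $\gamma$ were simple. The notation for paths is explained in Section~\ref{subsec:conventions}.

\medskip
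\noindent
\textbf{Theorem A$'$.}
{\it In the situation of Theorem A, suppose that $\gamma$ is oriented and generically immersed. Let $x$ be a loop based at $\star$, in general position with $\gamma$, which meets $\gamma$ successively at $p_1,\dots,p_n$. Set $s_i:=\varepsilon(p_i;\gamma,x)$. Then the loop
\begin{equation}\label{eq:insertion}
x_{\star p_1}\,(\gamma_{p_1})^{\varepsilon s_1}\,x_{p_1p_2}\,(\gamma_{p_2})^{\varepsilon s_2}\cdots(\gamma_{p_n})^{\varepsilon s_n}\,x_{p_n\star}
\end{equation}
represents both $\rho_{2k}(U_L)(x)\in\pi/\Gamma_{2k+1}\pi$ and $(t_\gamma)^\varepsilon(x)\in\hpi/\hpi_{2k+1}$.}

\medskip
Here is the idea. At each $p_i$, the surgery inserts into $x$ a meridian of $L$, whereas \eqref{eq:insertion} inserts a copy of $\gamma$. Modulo $\Gamma_{2k+1}$, all these elements lie in one abelian normal subgroup, on which the whole process of insertion acts as an operator of degree $k-1$. So it is enough to compare the meridian with $\gamma$ modulo $\Gamma_{k+2}$, and a Seifert surface does this in a few lines.

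\subsection{Relation to earlier work}

The proof in \cite{KM} first shows that $\rho_{2k}(U_L)$ does not depend on the resolution. That step uses the Morita homomorphisms, a theorem of Heap and Sakasai on their kernels \cite{Heap,Sakasai}, and results of Cochran, Gerges and Orr on nilpotent homotopy types \cite{CGO}. A special resolution is then built by cabling along the trees of a commutator decomposition of $\gamma$, and each side is computed by an induction over these trees. Later, Tsuji \cite{Tsuji} described the action of arbitrary homology cylinders by means of the Goldman Lie algebra and a skein algebra. He obtained in this way a refinement of the formula of \cite{KM}, which we do not address.

None of these tools is needed below. Besides the facts that make the statement meaningful, we use only van Kampen's theorem, the existence of Seifert surfaces and basic properties of the lower central series.

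Several of our ingredients have earlier sources. Kuno, Massuyeau and Tsuji showed that \eqref{eq:insertion} computes $t_\gamma$ modulo $\Gamma_{2k}\pi$ \cite[Proposition~2.5]{KMT}; our Proposition~\ref{prop:twist} goes one step further in the lower central series. The map $e$ of Section~\ref{subsec:fox} is a version of Turaev's homotopy intersection form \cite{Tu78,MT13}, and Lemma~\ref{lem:fox} is standard Fox calculus \cite{Fox}. Lemma~\ref{lem:square} is a Wirtinger-type computation, like the one that opens the proof of \cite[Theorem~4.7]{KM}. That the meridian lies in $\Gamma_k\pi_1(U_L)$ is due to \cite[Proposition~2.1]{CGO}, and is reproved by induction in \cite[Proposition~3.3]{KM}. Our Lemma~\ref{lem:meridian} sharpens this for an arbitrary resolution. It does so by the classical observation behind the fact that the longitude of a knot in $S^3$ lies in the second derived subgroup of the knot group.

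\subsection{Organization of the paper}

Section~\ref{sec:gdt} computes $(t_\gamma)^\varepsilon$ and Section~\ref{sec:hc} computes $\rho_{2k}(U_L)$. Section~\ref{sec:main} concludes the proof, and then recovers the explicit formulas that accompany Theorem A in \cite{KM}.

\subsection{Conventions}\label{subsec:conventions}

In a group, $[a,b]:=aba^{-1}b^{-1}$ and $a^b:=bab^{-1}$. Paths are composed from left to right, and a bar denotes the inverse. We write $\alpha_{pq}$ for the part of an oriented curve $\alpha$ that runs from $p$ to $q$, and $\alpha_p$ for a closed curve $\alpha$ based at $p$. At a transverse intersection point $p$ of $\alpha$ and $\beta$, the sign $\varepsilon(p;\alpha,\beta)$ is $+1$ if the tangent vectors of $\alpha$ and $\beta$, in this order, form a positive frame, and is $-1$ otherwise. Loops and their classes are denoted by the same letter.

The cylinder $U$ has the product orientation. Subsets of $U$ that contain the segment $\{\star\}\times[-1,+1]$, as well as $U_L$, are based along this segment. Results of \cite{KM,KMT} are numbered as in the arXiv versions.

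\section{Generalized Dehn twists}\label{sec:gdt}

\subsection{Notations}

Fix $k\geq2$, a sign $\varepsilon$, and an oriented, generically immersed closed curve $\gamma\subset\operatorname{int}(\Sigma)$ of nilpotency class $\geq k$. Set
$$
Q:=\pi/\Gamma_{2k+1}\pi\qquad\hbox{and}\qquad Q_j:=\Gamma_jQ.
$$
Let $x$ be a loop based at $\star$, in general position with $\gamma$, that meets $\partial\Sigma$ only at its endpoints. Choose a simple point $\bullet$ of $\gamma$ not lying on $x$, and a path $\nu$ from $\bullet$ to $\star$. We identify $\pi_1(\operatorname{int}(\Sigma),\bullet)$ with $\pi$ by means of $\nu$, so that $\gamma\in\Gamma_k\pi$. For $p\in\gamma\cap x$, set
$$
s_p:=\varepsilon(p;\gamma,x),\qquad
g_p:=x_{\star p}\,\overline{\gamma_{\bullet p}}\,\nu\ \in\pi,\qquad
\delta_p:=g_p\gamma g_p^{-1}=x_{\star p}\,\gamma_p\,\overline{x_{\star p}}\ \in\pi.
$$

\subsection{The insertion operator}\label{subsec:fox}

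Let $J$ be the augmentation ideal of $\Z[\pi]$. For a loop $\alpha\subset\operatorname{int}(\Sigma)$ based at $\bullet$ and in general position with $x$, define
$$
e(\alpha):=\sum_{p\in\alpha\cap x}\varepsilon(p;\alpha,x)\;x_{\star p}\,\overline{\alpha_{\bullet p}}\,\nu\ \in\Z[\pi].
$$
Thus $e(\gamma)=\sum_ps_p\,g_p$. Each coefficient of $e(\alpha)$ is the intersection number, in the universal cover of $\Sigma$, of a lift of $\alpha$ with a lift of $x$. The endpoints of either lift stay off the other during a homotopy of $\alpha$ in $\operatorname{int}(\Sigma)$ that fixes~$\bullet$. Hence $e$ is well defined on $\pi$, and the definition shows that
\begin{equation}\label{eq:fox}
e(\alpha\beta)=e(\alpha)+e(\beta)\,\alpha^{-1}.
\end{equation}

\begin{lem}\label{lem:fox}
If $\alpha\in\Gamma_j\pi$, then $e(\alpha)\in J^{j-1}$.
\end{lem}

\begin{proof}
Extend $e$ and the inversion $u\mapsto\bar u$ linearly to $\Z[\pi]$. By \eqref{eq:fox}, we have $e(u(\beta-1))=e(\beta)\,\bar u$ for all $u\in\Z[\pi]$ and $\beta\in\pi$. Taking $u\in J^{j-1}$ gives $e(J^j)\subset J^{j-1}$. Finally $\alpha-1\in J^j$ and $e(1)=0$.
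\end{proof}

Let $M$ be the subgroup of $Q$ generated by $\gamma$ and $Q_{k+1}$. It is normal because $[Q,Q_k]=Q_{k+1}$, and it is abelian because $[Q_k,Q_{k+1}]=1$. So conjugation makes $M$ a left $\Z[\pi]$-module:
$$
\Big(\sum_gn_g\,g\Big)\cdot v:=\prod_g(gvg^{-1})^{n_g}.
$$
Since $(g-1)\cdot v=[g,v]$, we have $J^i\cdot(M\cap Q_j)\subset Q_{i+j}$. By Lemma~\ref{lem:fox}, the operator $e(\gamma)$ therefore raises the degree by $k-1$. In particular,
\begin{equation}\label{eq:y}
y:=e(\gamma)\cdot\gamma=\prod_{p\in\gamma\cap x}(\delta_p)^{s_p}\ \in Q_{2k-1}
\end{equation}
and
\begin{equation}\label{eq:kill}
e(\gamma)\cdot v=1\quad\hbox{for all }v\in Q_{k+2}.
\end{equation}
The $\delta_p$ commute in $Q$, so the class of the loop \eqref{eq:insertion} in $Q$ is $y^\varepsilon x$.

\subsection{The action of a generalized Dehn twist}\label{subsec:twist}

We recall the definition of $D_\gamma$ from \cite{KK14,MT13}. A free loop $\alpha$ defines a derivation $\sigma(\alpha)$ of $A$ by
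$$
\sigma(\alpha)(x):=\sum_{p\in\alpha\cap x}\varepsilon(p;\alpha,x)\;x_{\star p}\,\alpha_p\,x_{p\star}.
$$
By linearity and continuity, every power series $\phi\in\Q[[X-1]]$ gives a continuous derivation $\sigma(\phi(\gamma))$ of $\hat A$. The derivation $D_\gamma$ is the one given by $\phi=\frac12(\log X)^2$.

The loop $\gamma^r$ passes $r$ times through each $p\in\gamma\cap x$, so we have $\sigma(\gamma^r)(x)=\sum_ps_p\,r\,(\delta_p)^r\,x$. Hence $\sigma(\phi(\gamma))(x)=\sum_ps_p\,\delta_p\,\phi'(\delta_p)\,x$ for every $\phi$, which yields the well-known formula
\begin{equation}\label{eq:D}
D_\gamma(x)=\sum_{p\in\gamma\cap x}s_p\,\log(\delta_p)\,x.
\end{equation}

\begin{prop}\label{prop:twist}
We have $(t_\gamma)^\varepsilon(x)=y^\varepsilon x$ in $\hpi/\hpi_{2k+1}$.
\end{prop}

\begin{proof}
We compute in $\hat A/\hat I^{2k+1}$, which receives a multiplicative map from~$Q$. There the $\delta_p$ commute, so $\sum_ps_p\log(\delta_p)=\log y$. Moreover $y-1$ has degree $\geq 2k-1$ by \eqref{eq:y}, so its square vanishes. Thus \eqref{eq:D} becomes
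$$
D_\gamma(x)\equiv(y-1)\,x\mod\hat I^{2k+1}.
$$
As $x$ is arbitrary, it follows that $D_\gamma(\hat A)\subset\hat I^{2k-1}$. The Leibniz rule then gives $(D_\gamma)^2(\hat A)\subset\hat I^{4k-3}$, and $4k-3\geq2k+1$. Therefore
$$
\exp(\varepsilon D_\gamma)(x)\equiv x+\varepsilon(y-1)\,x\equiv y^\varepsilon x\mod\hat I^{2k+1}.\qedhere
$$
\end{proof}

\section{Homology cylinders}\label{sec:hc}

\subsection{Notations}

Let $L$ be any knot resolution of $\gamma$, with framing $\varepsilon$. Let $T$ be a thin tubular neighborhood of $L$, and set $E:=U\setminus\operatorname{int}(T)$ and $G:=\pi_1(E)$. We also write $c_\pm\colon\pi\to G$ for the maps induced by the top and bottom surfaces.

Since $L$ is null-homologous, it has a Seifert surface: a compact connected oriented surface $S\subset E$, disjoint from $\partial U$, whose boundary is the preferred parallel $\lambda\subset\partial T$. Let $\mu\subset\partial T$ be the meridian of $L$ above $\bullet$, oriented as the boundary of a disk that meets $L$ positively. We regard $\mu$ and $\lambda$ as elements of $G$ by joining their common point to the base point along a path in $E$ that projects to $\nu$, up to homotopy.

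By van Kampen's theorem, $\mu$ normally generates the kernel of the projection $G\to\pi$. Since $c_-$ is a section of this projection,
\begin{equation}\label{eq:generation}
\hbox{$G$ is generated by $c_-(\pi)$ and the conjugates of $\mu$.}
\end{equation}

We shall use three homomorphisms defined on $G$:
\begin{itemize}
\item $q\colon G\to Q$ is induced by the projection $E\to\Sigma$;
\item $f\colon G\to Q$ is induced by the inclusion $E\subset U_L$, followed by the isomorphism $(c_-)^{-1}\colon\pi_1(U_L)/\Gamma_{2k+1}\pi_1(U_L)\to Q$;
\item $\ell\colon G\to\Z$ is the intersection number with $S$, normalized by $\ell(\mu)=1$.
\end{itemize}
On $c_-(\pi)$, the maps $f$ and $q$ agree and $\ell$ vanishes. We have $q(\mu)=1$, $q(\lambda)=\gamma$ and $f(c_+(x))=\rho_{2k}(U_L)(x)$. Finally, the surgery kills $\mu\lambda^\varepsilon$, so that
\begin{equation}\label{eq:surgery}
m:=f(\mu)=f(\lambda)^{-\varepsilon}.
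\end{equation}

\subsection{The meridian after surgery}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:meridian}
We have $m\equiv\gamma^{-\varepsilon}\bmod Q_{k+2}$. Moreover, $f(w)\equiv q(w)\bmod M$ for all $w\in G$.
\end{lem}

\begin{proof}
Suppose that $m\in Q_j$ for some $j\geq1$. Then $m$ is central modulo $Q_{j+1}$, so $w\mapsto q(w)\,m^{\ell(w)}$ is a homomorphism $G\to Q/Q_{j+1}$. It agrees with $f$ on the generators \eqref{eq:generation}, whence
\begin{equation}\label{eq:fq}
f(w)\equiv q(w)\,m^{\ell(w)}\mod Q_{j+1}\qquad\hbox{for all }w\in G.
\end{equation}
Since $\lambda=\partial S$, we can write $\lambda=\prod_i[\alpha_i,\beta_i]$, where $\alpha_i,\beta_i\in G$ come from loops on $S$. These loops can be pushed off $S$, so $\ell(\alpha_i)=\ell(\beta_i)=0$. By \eqref{eq:fq}, the maps $f$ and $q$ agree modulo $Q_{j+1}$ on $\alpha_i$ and $\beta_i$. Hence they agree modulo $Q_{j+2}$ on $[\alpha_i,\beta_i]$, and therefore on $\lambda$. By \eqref{eq:surgery}, this means that
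\begin{equation}\label{eq:m}
m\equiv\gamma^{-\varepsilon}\mod Q_{j+2}.
\end{equation}

If $j<k$, then \eqref{eq:m} implies that $m\in Q_{j+1}$. Starting from $j=1$, we deduce that $m\in Q_k$. So \eqref{eq:fq} and \eqref{eq:m} hold for $j=k$. The latter is the first assertion. It implies that $m\in M$, and the former then gives the second assertion.
\end{proof}

\subsection{The action of the homology cylinder}

We now push the loop $x$ from the top of $U$ to the bottom.

\begin{lem}\label{lem:square}
There are elements $w_p\in G$, with $q(w_p)=g_p$ in $Q$, such that
$$
c_+(x)\,c_-(x)^{-1}=\prod_{p\in\gamma\cap x}w_p\,\mu^{-s_p}\,w_p^{-1}
$$
for a suitable order of the factors.
\end{lem}

\begin{proof}
Consider the vertical square $[0,1]\times[-1,+1]\to U$ given by $(s,t)\mapsto(x(s),t)$. Its oriented boundary is $c_-(x)\,c_+(x)^{-1}$. It meets $L$ transversely, once above each $p\in\gamma\cap x$, with sign $s_p$.

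Remove small disks around these points from the square. Its boundary is then homotopic in $E$ to a product of loops, one for each $p$. The loop for $p$ follows $x_{\star p}$ in the bottom surface, rises vertically to $\partial T$, turns around $L$ with sign $s_p$, and comes back the same way. Slide this small meridian backwards along $L$ until it lies above $\bullet$. The loop becomes $w_p\,\mu^{s_p}\,w_p^{-1}$, where $w_p$ projects to $x_{\star p}\,\overline{\gamma_{\bullet p}}\,\nu=g_p$. Taking inverses gives the formula.
\end{proof}

\begin{prop}\label{prop:surgery}
We have $\rho_{2k}(U_L)(x)=y^\varepsilon x$ in $Q$.
\end{prop}

\begin{proof}
Apply $f$ to the identity of Lemma~\ref{lem:square}. By Lemma~\ref{lem:meridian}, the element $m$ belongs to the abelian group $M$, and $f(w_p)\equiv g_p\bmod M$. Hence
$$
\rho_{2k}(U_L)(x)\,x^{-1}=\prod_{p\in\gamma\cap x}g_p\,m^{-s_p}\,g_p^{-1}=e(\gamma)\cdot m^{-1}.
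$$
Since $m^{-1}\equiv\gamma^\varepsilon\bmod Q_{k+2}$, it follows from \eqref{eq:kill} that this is $e(\gamma)\cdot\gamma^\varepsilon=y^\varepsilon$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Proof of Theorems A and A$'$}

The loop \eqref{eq:insertion} represents $y^\varepsilon x$, so Propositions~\ref{prop:twist} and~\ref{prop:surgery} together are Theorem A$'$. For Theorem A, make the projection of $L$ generic by a small isotopy, which changes neither $U_L$ nor $t_\gamma$. Every element of $\pi$ is represented by a loop $x$ in general position with $\gamma$, and Theorem A$'$ applies to it. \qed

\subsection{Explicit formulas}

The other assertions that accompany Theorem A in \cite{KM} can be read from the expression $y=e(\gamma)\cdot\gamma$.

\begin{cor}
The automorphism $\rho_{2k}(U_L)$ is trivial modulo $\Gamma_{2k-1}\pi$, and depends only on $\varepsilon$ and the class of $\gamma$ modulo $\Gamma_{k+2}\pi$.
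\end{cor}

\begin{proof}
The first assertion is \eqref{eq:y}. For the second, replace $\gamma$ by $\gamma z$ with $z\in\Gamma_{k+2}\pi$. This does not change $M$. By \eqref{eq:fox} and Lemma~\ref{lem:fox}, it changes $e(\gamma)$ by an element of $J^{k+1}$, which acts as zero on $M$. Hence $y$ is replaced by $e(\gamma)\cdot(\gamma z)$, which equals $y$ by \eqref{eq:kill}.
\end{proof}

\begin{rem}
Suppose that $\gamma=\gamma_1\cdots\gamma_l$, where $\gamma_i$ is an iterated commutator of $\gamma_{i1},\dots,\gamma_{ik}\in\pi$. Then $y=\prod_i\big(e(\gamma_i)\cdot\gamma\big)$ by \eqref{eq:fox}, since $e(\gamma_i)\in J$ kills $Q_{2k}$. It also follows from \eqref{eq:fox} that
$$
e([\alpha,\beta])=e(\alpha)\,(1-\bar\beta^{\alpha})+e(\beta)\,(1-\alpha^\beta)\,\bar\alpha.
$$
So, for all $v\in M$,
$$
e([\alpha,\beta])\cdot v=\big(e(\alpha)\cdot[v,\bar\beta^{\alpha}]\big)\,\big(e(\beta)\cdot[v^{\bar\alpha},\alpha^\beta]\big).
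$$
The two commutators on the right are the two cases of the recursion in \cite[Definition~2.5]{KM}. Iterating, we get $y=\prod_{i,j}\big(e(\gamma_{ij})\cdot\lambda_{ij}\big)$, where the $\lambda_{ij}$ are the elements that this recursion produces from $\gamma$. When $\bullet$ is moved next to the base point, this is the formula of \cite[Theorems~2.8 and~4.7]{KM}.
\end{rem}

\begin{rem}
The proof never uses that $\varepsilon$ is a sign, once the surgery relation is written as $\mu\lambda^\varepsilon=1$. Hence, for every $n\in\Z$, the $(1/n)$-surgery along $L$ acts on $\pi/\Gamma_{2k+1}\pi$ as $(t_\gamma)^n$.
\end{rem}

\end{document}
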